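\documentclass[a4paper]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[The Jones representations at $q=-1$: a short proof]{A short proof of the homological description\\ of the Jones representations at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egsgaard and J{\o}rgensen expressed the two-row Jones representations at $q=-1$ through exterior powers of the homology of hyperelliptic surfaces. We give a short elementary proof of their three theorems. Equivariance comes from one identity between bivectors, and injectivity from leading terms, so that no irreducibility result is needed.

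As a by-product, we identify the subrepresentation that occurs for an even number of strands.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This note is about the two-row Jones representations of braid groups \cite{Jon} at the parameter $q=-1$, where they can be read off from the homology of a branched double cover of the disk or the sphere. This description is due to Egsgaard and J{\o}rgensen \cite{EJ}, and our purpose is to simplify its proof.

\subsection{The Jones representations and homology}
Let $B_n$ be the braid group with generators $\sigma_1,\dots,\sigma_{n-1}$. For $n=2l+d$ with $l,d\geq0$, write $\pi_q^{n,d}$ for the Jones representation with Young diagram $(l+d,l)$. Its \emph{natural extension} to $q=-1$ is the one used in \cite{EJ}, given by the basis of non-crossing diagrams. We recall it in Section~\ref{sec:jones}.

Let $\Sigma_g^m$ be a surface of genus $g$ with $m$ boundary components. Consider a chain of simple closed curves $c_1,\dots,c_{n-1}$, so that consecutive curves cross once and the others are disjoint. A regular neighbourhood of the chain is $\Sigma_g^1$ if $n=2g+1$, and $\Sigma_g^2$ if $n=2g+2$. In the second case, gluing in two disks gives the closed surface $\Sigma_g$. On the homology of each of the three surfaces, we let $\sigma_j$ act by the right Dehn twist about $c_j$.

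For $\Sigma=\Sigma_g$ or $\Sigma_g^1$, the intersection form $\omega$ is symplectic and may be viewed as an invariant bivector. Following \cite{EJ}, we write $\rho_{\hom}^{g,l}$ for the action of the braid group on
\[
 \Lambda^lH_1(\Sigma,\bbC)\big/\big(\omega\wedge\Lambda^{l-2}H_1(\Sigma,\bbC)\big),
\]
where negative exterior powers are zero. We write $\hat\rho_{\hom}^{g,l}$ for the action on $\Lambda^lH_1(\Sigma_g^2,\bbC)$.

The first result is \cite[Thm.~1.1]{EJ}. In genus $2$ it goes back to Kasahara \cite[Lem.~2.1]{Kas}.

\begin{thm}\label{thm:closed}
At $q=-1$, the natural extension of $\pi_q^{2g+2,0}$ is equivalent to the representation $\rho_{\hom}^{g,g}$ obtained from $\Sigma_g$.
\end{thm}

For an odd number of strands, every two-row diagram has such a description \cite[Thm.~1.2]{EJ}.

\begin{thm}\label{thm:odd}
Let $2g+1=2l+d$. At $q=-1$, the natural extension of $\pi_q^{2g+1,d}$ is equivalent to the representation $\rho_{\hom}^{g,l}$ obtained from $\Sigma_g^1$.
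\end{thm}

For an even number of strands, \cite[Thm.~1.3]{EJ} gives an embedding, and our proof also yields its image. If $W$ is a vector space with a skew form $\omega$, possibly degenerate, let $P^kW\subseteq\Lambda^kW$ be the kernel of the contraction
\[
 C(w_1\wedge\dots\wedge w_k)=\sum_{p<r}(-1)^{p+r-1}\omega(w_p,w_r)\,
 w_1\wedge\dots\wedge\widehat{w_p}\wedge\dots\wedge\widehat{w_r}\wedge\dots\wedge w_k .
\]

\begin{thm}\label{thm:even}
Let $2g+2=2l+d$. At $q=-1$, the natural extension of $\pi_q^{2g+2,d}$ is equivalent to a subrepresentation of $\hat\rho_{\hom}^{g,l}$, namely $P^lH_1(\Sigma_g^2,\bbC)$.
\end{thm}

We keep two ideas from \cite{EJ}: a diagram is sent to a multiple of the wedge product of its lifted arcs, and the proof ends by comparing dimensions. The steps in between are replaced as follows.

In \cite{EJ}, equivariance is checked by a sign computation for each of five configurations of arcs. We instead give a factor to \emph{every} arc, including those that run to the bottom of the diagram, and we orient and order the arcs by their odd-numbered ends. There is then a single configuration, and no factor changes place. The closed surface, which in \cite{EJ} needs an inductive lemma and a further equivariance computation, is handled by noticing that the factors add up to the boundary class.

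Injectivity is deduced in \cite{EJ} from the irreducibility of the Temperley--Lieb standard modules at loop value $0$ for odd $n$, which rests on the Gram determinants of \cite{RSA}. Even $n$ is then reduced to odd $n$. (A proof by explicit bases is mentioned there, but not given.) We use leading terms, for all $n$ at once. Nothing is lost on dividing by $\omega$, because disjoint arcs give orthogonal homology classes.

\subsection{Related work}
The theorems were applied in \cite{EJ} to the conjecture of Andersen, Masbaum and Ueno \cite{AMU}, and further cases of that conjecture were obtained by Santharoubane \cite{San}. We do not revisit these applications.

Several of our ingredients are known in other settings. The operators $t_j-\id$ below are, up to normalization, the free fermion Temperley--Lieb generators of the $\mathfrak{gl}(1|1)$ spin chain; see Read and Saleur \cite[Sect.~6]{RS}, and \cite{GRS} for the link with symplectic Lie algebras. Products of differences of anticommuting variables along non-crossing arcs, and their linear independence, appear in the work of Bergeron, Chan, Soltani and Zabrocki \cite{BCSZ}. The leading term argument is the usual one for Specht polynomials. Finally, in the theory of electrical networks, Lam's vectors indexed by non-crossing partitions \cite{Lam} give a basis of the last fundamental representation of the symplectic group, and isotropy plays a similar role there \cite{BGKT}, \cite{BGGK}, \cite{CGS}.

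\section{Jones representations}\label{sec:jones}

Fix $n=2l+d$. Mark $n$ points on the top side of a rectangle and $d$ points on the bottom side. Number them $1,\dots,n+d$ \emph{around the boundary}: the top points from left to right, then the bottom points from right to left. A \emph{diagram} $D$ is a non-crossing pairing of these points by arcs, and $D(a)$ denotes the partner of $a$. An arc has an even number of points on either side, so it joins an odd point to an even point. A \emph{top arc} joins two top points, and a \emph{bottom arc} joins two bottom points.

Let $A\in\bbC\setminus\{0\}$. For $1\leq j<n$, the Temperley--Lieb generator $e_j$ acts on the vector space with basis the diagrams. If $\{j,j+1\}$ is an arc of $D$, then $e_jD=-(A^2+A^{-2})D$. Otherwise, $e_jD$ is obtained by replacing the two arcs at $j$ and $j+1$ with $\{j,j+1\}$ and $\{D(j),D(j+1)\}$. Bottom arcs are never removed by this operation.

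\begin{definition}
Let $V^{n,d}$ be the quotient by the span of the diagrams that have a bottom arc. The group $B_n$ acts on it by
\begin{equation}\label{eq:jones}
 \sigma_j\mapsto\id+A^{-2}e_j .
\end{equation}
\end{definition}

This is the classical diagram model of $\pi_q^{n,d}$, with $q=A^4$. Precisely, for generic $q$ the operators $q(\id+A^{-2}e_j)$ define the irreducible Hecke algebra representation with Young diagram $(l+d,l)$; see \cite{Jon}, \cite{Wes}, \cite{RSA}. Formula~\eqref{eq:jones} makes sense for every $A\neq0$. It is the natural extension, in the normalization of \cite[Sect.~3]{EJ}.

The diagrams without bottom arcs form a basis of $V^{n,d}$, and we call them \emph{basic}. Each has exactly $l$ top arcs. They are counted by the ballot numbers \cite[Sect.~2]{RSA}:
\begin{equation}\label{eq:dim}
 \dim V^{n,d}=N(n,l),\qquad\text{where }N(n,k)=\binom nk-\binom n{k-1}.
\end{equation}
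Pascal's rule gives $N(n,k)=N(n-1,k)+N(n-1,k-1)=\binom{n-1}{k}-\binom{n-1}{k-2}$.

\section{Proofs of the main theorems}

From now on $A^4=-1$, so that $A^2+A^{-2}=0$.

\subsection{Construction of the morphism}
Let $H$ be $H_1(\Sigma_g^1,\bbC)$ if $n=2g+1$, and $H_1(\Sigma_g^2,\bbC)$ if $n=2g+2$. The surface retracts onto the chain, so $c_1,\dots,c_{n-1}$ is a basis of $H$. Choose the sign of $\omega$ so that the twist about $c_j$ acts by
\[
 t_j(v)=v+\omega(c_j,v)\,c_j
\]
(see \cite[Prop.~6.3]{FM}), and orient the curves so that $\omega(c_j,c_{j+1})=1$.

Let $U$ have basis $x_1,\dots,x_{n+d}$. Embed $H$ in $U$, and define a skew form on $U$, by
\[
 c_j=x_j-x_{j+1},\qquad \omega(x_a,x_b)=\sgn(b-a).
\]
Then $\omega(c_j,x_b)$ is $1$ for $b\in\{j,j+1\}$ and $0$ otherwise. In particular, the new form restricts to the old one on $H$. The formula for $t_j$ now defines an automorphism of $U$, which \emph{adds $c_j$ to $x_j$ and to $x_{j+1}$ and fixes the other basis vectors}. We use the same name for the induced automorphism of the algebra $\Lambda U$.

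For a set $I$ of points, let $x_I$ be the wedge product of the $x_a$, $a\in I$, in increasing order. Every $w\in\Lambda U$ is uniquely a sum $\sum_Jw_J\wedge x_J$, where $J$ runs over the sets of bottom points and $w_J$ involves only $x_1,\dots,x_n$. Let $\kappa(w)$ be the coefficient $w_J$ for which $J$ consists of all bottom points. For $j<n$, the map $t_j$ preserves the span of $x_1,\dots,x_n$ and fixes each $x_J$, so it commutes with $\kappa$.

\begin{definition}
For any diagram $D$, let $s(D)$ be the number of odd points $a$ with $a<D(a)$, and put
\[
 X(D)=\bigwedge_{a\text{ odd}}\big(x_a-x_{D(a)}\big),\qquad
 \varphi(D)=A^{2s(D)}\,\kappa\big(X(D)\big).
\]
The factors are taken in the order $a=1,3,\dots,n+d-1$.
\end{definition}

A term in the expansion of $X(D)$ selects one end of each arc. If $D$ has a bottom arc, no term contains all bottom points, so $\varphi(D)=0$. If $D$ is basic, a term contributes exactly when it selects the bottom end of every arc that has one. Thus
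\begin{equation}\label{eq:top}
 \varphi(D)=\pm A^{2s(D)}\bigwedge_{\substack{\text{top arcs }\{a,b\}\\ a<b}}(x_a-x_b).
\end{equation}
Here $x_a-x_b=c_a+\dots+c_{b-1}\in H$. We therefore have a linear map $\varphi:V^{n,d}\to\Lambda^lH$. The sign in \eqref{eq:top} will never be needed.

\subsection{Proof of equivariance}

\begin{lem}\label{lem:equiv}
For every diagram $D$ and $1\leq j<n$, we have $t_j\varphi(D)=\varphi(D+A^{-2}e_jD)$.
\end{lem}

\begin{proof}
If $\{j,j+1\}$ is an arc of $D$, then $t_j$ fixes every factor of $X(D)$, and $e_jD=0$.

Otherwise, write $\{j,j+1\}=\{a,b\}$ with $a$ odd and $b$ even, and put $\eps=b-a=\pm1$, so that $c_j=\eps(x_a-x_b)$. Then $D$ has arcs $\{a,b'\}$ and $\{a',b\}$, which $e_j$ replaces with $\{a,b\}$ and $\{a',b'\}$. The only factors of $X(D)$ moved by $t_j$ are $u=x_a-x_{b'}$ and $v=x_{a'}-x_b$, and
\[
 (u+c_j)\wedge(v-c_j)-u\wedge v=c_j\wedge(u+v)=\eps\,(x_a-x_b)\wedge(x_{a'}-x_{b'}).
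\]
The two factors on the right occupy the same places in $X(e_jD)$ as $u$ and $v$ do in $X(D)$, namely those indexed by $a$ and $a'$. All other factors agree. Hence
\begin{equation}\label{eq:key}
 t_jX(D)=X(D)+\eps X(e_jD).
\end{equation}

Now walk around the boundary, starting with the step from $a$ to $b$. Since the arcs of $D$ do not cross, we meet the four points in the order $a,b,a',b'$. This order is cyclically increasing if $\eps=1$ and cyclically decreasing if $\eps=-1$. So exactly $2+\eps$ of the inequalities $a<b$, $b<a'$, $a'<b'$, $b'<a$ hold. Writing $[\,\cdot\,]\in\{0,1\}$ for the truth value, we get
\[
 s(e_jD)-s(D)=[a<b]+[a'<b']-(1-[b'<a])-(1-[b<a'])=\eps .
\]
As $A^4=-1$, we have $\eps=A^{2\eps-2}$, and so $\eps A^{2s(D)}=A^{-2}A^{2s(e_jD)}$. Multiplying \eqref{eq:key} by $A^{2s(D)}$ and applying $\kappa$ gives the claim.
\end{proof}

\subsection{Injectivity}

\begin{lem}\label{lem:inj}
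The map $\varphi$ is injective. The factors in \eqref{eq:top} are pairwise $\omega$-orthogonal, so the image of $\varphi$ lies in $P^lH$.
\end{lem}

\begin{proof}
For a basic diagram $D$, let $I(D)$ be the set of left ends of its top arcs. This set determines $D$: taking its elements in decreasing order, each is joined to the first unused point on its right, and the remaining top points are joined to the bottom. By \eqref{eq:top}, $\varphi(D)$ is a non-zero multiple of $x_{I(D)}$ plus a combination of monomials with strictly larger sum of indices. These leading monomials are distinct, so the vectors $\varphi(D)$ are linearly independent.

For a top arc with ends $a<b$, the number $\omega(x_a-x_b,x_k)$ is $2$ if $a<k<b$, and $0$ if $k$ lies outside $[a,b]$. The ends $k,k'$ of another top arc are both inside or both outside, so $\omega(x_a-x_b,x_k-x_{k'})=0$.
\end{proof}

\subsection{The image}
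It remains to count dimensions. We use the textbook Lefschetz decomposition (see e.g.\ \cite[Sect.~1.2]{Huy}), and include its usual proof for completeness.

\begin{lem}\label{lem:lef}
If $W$ is symplectic of dimension $2g$ and $k\leq g+1$, then
\[
 \Lambda^kW=P^kW\oplus\big(\omega\wedge\Lambda^{k-2}W\big),\qquad \dim P^kW=N(2g+1,k).
\]
\end{lem}

\begin{proof}
Take a symplectic basis $u_1,v_1,\dots,u_g,v_g$, and the Hermitian product on $\Lambda W$ that makes its monomials orthonormal. Multiplication by $\omega$ is $L=\sum_rL_r$, where $L_r$ is multiplication by $u_r\wedge v_r$. The adjoint $L_r^*$ deletes $u_r\wedge v_r$ from monomials containing it and kills the others. So $C=L^*$, which gives the direct sum.

The commutator $[L_p^*,L_r]$ vanishes for $p\neq r$. For $p=r$ it multiplies a monomial by $1$, $0$ or $-1$, according as it contains none, one or both of $u_r,v_r$. Hence $\|Lw\|^2=\|Cw\|^2+(g-k+2)\|w\|^2$ for $w\in\Lambda^{k-2}W$. Thus $L$ is injective on $\Lambda^{k-2}W$, and $\dim P^kW=\binom{2g}{k}-\binom{2g}{k-2}$.
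\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Here $H$ is symplectic. By Lemmas~\ref{lem:equiv} and~\ref{lem:inj}, $\varphi$ embeds $V^{2g+1,d}$ equivariantly in $P^lH$. By \eqref{eq:dim} and Lemma~\ref{lem:lef}, the two spaces have the same dimension, and $P^lH$ projects isomorphically onto $\Lambda^lH/(\omega\wedge\Lambda^{l-2}H)$.
\end{proof}

Now let $n=2g+2$ and $\bar H=H_1(\Sigma_g,\bbC)$. Gluing in the disks gives an equivariant surjection $H\to\bar H$, $v\mapsto\bar v$, which preserves $\omega$ and has a one-dimensional kernel. The vector
\[
 z=x_1-x_2+x_3-\dots-x_n=c_1+c_3+\dots+c_{n-1}
\]
satisfies $\omega(c_j,z)=0$ for all $j$. It is therefore fixed by $B_n$, and since $\bar H$ is symplectic, it spans that kernel.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Since $\bar H=H/\bbC z$ and $z$ is fixed, the map
\[
 \mu:\Lambda^g\bar H\to\Lambda^{g+1}H,\qquad \mu(\bar w)=z\wedge w,
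\]
is well defined, injective and equivariant. As $d=0$, the map $\kappa$ is the identity, and the factors $y_0,\dots,y_g$ of $X(D)$ add up to $z$. Hence
\[
 X(D)=z\wedge y_1\wedge\dots\wedge y_g=\mu(\bar y_1\wedge\dots\wedge\bar y_g).
\]
The $\bar y_r$ are pairwise orthogonal by Lemma~\ref{lem:inj}, so $\mu^{-1}\varphi$ is an equivariant embedding of $V^{2g+2,0}$ in $P^g\bar H$. It is onto, because $N(2g+1,g+1)=0$ gives $N(2g+2,g+1)=N(2g+1,g)$. Finally, $P^g\bar H$ projects isomorphically onto $\Lambda^g\bar H/(\omega\wedge\Lambda^{g-2}\bar H)$ by Lemma~\ref{lem:lef}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Lemmas~\ref{lem:equiv} and~\ref{lem:inj} already give an equivariant embedding in $P^lH\subseteq\Lambda^lH$. To see that it is onto $P^lH$, write $H=W\oplus\bbC z$, so that $W$ is symplectic. For $w,w'\in\Lambda W$ we have $C(w+z\wedge w')=Cw+z\wedge Cw'$. Thus $P^lH=P^lW\oplus(z\wedge P^{l-1}W)$, which has dimension $N(2g+1,l)+N(2g+1,l-1)=N(2g+2,l)$.
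\end{proof}

\appendix
\section{Examples}
The two cases below illustrate the conventions. We take $n=4$ and $A=\exp(-\pi i/4)$, so that $\sigma_j$ acts as $\id+ie_j$.

For $d=2$, the bottom points are $5$ and $6$, and the basic diagrams are
\[
 D_1=\{12,36,45\},\qquad D_2=\{16,23,45\},\qquad D_3=\{16,25,34\}.
\]
They have $s=2,1,2$, and $\varphi$ sends them to $-c_1$, $-ic_2$, $c_3$. For instance, $\sigma_3D_2=D_2+iD_3$ is sent to $-i(c_2-c_3)=t_3(-ic_2)$.

For $d=0$, the diagrams $\{12,34\}$ and $\{14,23\}$ are sent to $z\wedge c_1$ and $iz\wedge c_2$. Removing $z$ gives the basis $\bar c_1$, $i\bar c_2$ of the homology of the torus, which is the situation studied in \cite{AMU}.

\begin{thebibliography}{BGGK}

\bibitem[AMU]{AMU} J.~E. Andersen, G.~Masbaum and K.~Ueno, \emph{Topological quantum field theory and the Nielsen--Thurston classification of $M(0,4)$}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 477--488.

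\bibitem[BCSZ]{BCSZ} N.~Bergeron, K.~Chan, F.~Soltani and M.~Zabrocki, \emph{Quasisymmetric harmonics of the exterior algebra}, Canad. Math. Bull. \textbf{66} (2023).

\bibitem[BGGK]{BGGK} B.~Bychkov, V.~Gorbounov, L.~Guterman and A.~Kazakov, \emph{Symplectic geometry of electrical networks}, arXiv:2406.03021.

\bibitem[BGKT]{BGKT} B.~Bychkov, V.~Gorbounov, A.~Kazakov and D.~Talalaev, \emph{Electrical networks, Lagrangian Grassmannians and symplectic groups}, arXiv:2109.13952.

\bibitem[CGS]{CGS} S.~Chepuri, T.~George and D.~E. Speyer, \emph{Electrical networks and Lagrangian Grassmannians}, arXiv:2106.15418.

\bibitem[EJ]{EJ} J.~K. Egsgaard and S.~F. J{\o}rgensen, \emph{The homological content of the Jones representations at $q=-1$}, J. Knot Theory Ramifications \textbf{25} (2016); arXiv:1402.6059.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

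\bibitem[GRS]{GRS} A.~M. Gainutdinov, N.~Read and H.~Saleur, \emph{Associative algebraic approach to logarithmic CFT in the bulk: the continuum limit of the $\mathfrak{gl}(1|1)$ periodic spin chain, Howe duality and the interchiral algebra}, arXiv:1207.6334.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Complex geometry: an introduction}, Springer, 2005.

\bibitem[Jon]{Jon} V.~F.~R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem[Kas]{Kas} Y.~Kasahara, \emph{An expansion of the Jones representation of genus 2 and the Torelli group}, Algebr. Geom. Topol. \textbf{1} (2001), 39--55.

\bibitem[Lam]{Lam} T.~Lam, \emph{Electroid varieties and a compactification of the space of electrical networks}, Adv. Math. \textbf{338} (2018), 549--600.

\bibitem[RS]{RS} N.~Read and H.~Saleur, \emph{Enlarged symmetry algebras of spin chains, loop models, and S-matrices}, Nuclear Phys. B \textbf{777} (2007), 263--315.

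\bibitem[RSA]{RSA} D.~Ridout and Y.~Saint-Aubin, \emph{Standard modules, induction and the structure of the Temperley--Lieb algebra}, Adv. Theor. Math. Phys. \textbf{18} (2014), 957--1041.

\bibitem[San]{San} R.~Santharoubane, \emph{Action of $\mathrm{M}(0,2n)$ on some kernel spaces coming from $\mathrm{SU}(2)$-TQFT}, arXiv:1606.02568.

\bibitem[Wes]{Wes} B.~W. Westbury, \emph{The representation theory of the Temperley--Lieb algebras}, Math. Z. \textbf{219} (1995), 539--565.

\end{thebibliography}
\end{document}
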